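\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Type-minimizing measures]{Type-minimizing measures for sets with angular density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kononova proved that every regular angular density of order $\rho$ admits a type-minimizing measure consisting of fewer than $2\rho$ point masses, more than $\pi/\rho$ apart. We give a short proof: take an optimal measure of least total mass, and compare the corresponding trigonometrically convex function with two of its tangents. We also shorten her proof that the critical uniqueness type equals the maximal local circumradius.
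\end{abstract}

\maketitle

\section{Introduction}

Fix $\rho>1/2$. For $\sigma\ge0$, denote by $\cE_{\rho,\sigma}$ the space of entire functions $f$ with $\log|f(z)|\le(\sigma+o(1))|z|^\rho$ as $z\to\infty$. We consider sequences $\Lambda$ in $\{|z|\ge1\}$ without finite accumulation points. Points and zeros are always counted with multiplicities.

A finite measure $\Delta\ge0$ on $\R/2\pi\mathbb Z$ is the {\sf angular density} of $\Lambda$ if
\[
\lim_{R\to\infty}R^{-\rho}\,\#\{\lambda\in\Lambda:|\lambda|<R,\ \arg\lambda\in(\alpha,\beta)\}=\Delta(\alpha,\beta)
\]
for all $\alpha,\beta$ outside a countable set. We then write $\Lambda\in AD(\Delta,\rho)$, requiring in addition for integer $\rho$ that the sums $s(R)=\sum_{|\lambda|<R}\lambda^{-\rho}$ be bounded. The measure $\Delta$ is {\sf regular} if $\rho\notin\mathbb N$ or $\int e^{i\rho\theta}\,d\Delta(\theta)=0$. Its {\sf critical zero set type} and {\sf critical uniqueness type} are
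\begin{align*}
\sigma_Z(\Delta)&=\inf\{\sigma:\text{some $f\in\cE_{\rho,\sigma}$ has its zero set in $AD(\Delta,\rho)$}\},\\
\sigma_U(\Delta)&=\inf\{\sigma:\text{some $f\in\cE_{\rho,\sigma}\setminus\{0\}$ vanishes on some $\Lambda\in AD(\Delta,\rho)$}\}.
\end{align*}
If no $f\in\cE_{\rho,\sigma}\setminus\{0\}$ vanishes on $\Lambda$, then $\Lambda$ is a {\sf uniqueness set} for $\cE_{\rho,\sigma}$.

Clearly $\sigma_U\le\sigma_Z$. For $\rho=1$ both types equal the circumradius of a convex set determined by $\Delta$; this goes back to Azarin--Giner and Khabibullin (see the references in \cite{K1}). For every other $\rho>1/2$, Kononova \cite{K1} showed that additional zeros may lower the type. In \cite{K3} she calls a measure $\Delta^*\ge0$ {\sf type-minimizing} for $\Delta$ if
\[
\sigma_U(\Delta)=\sigma_U(\Delta+\Delta^*)=\sigma_Z(\Delta+\Delta^*),
\]
and proves the following theorem, in which $d_{2\pi}$ is the distance on $\R/2\pi\mathbb Z$.

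\begin{theorem}[{\cite[Theorem 1.4]{K3}}]\label{T1}
Every regular measure $\Delta$ has a type-minimizing measure of the form
\[
\Delta^*=\sum_{j=1}^L A_j\delta_{\alpha_j},\qquad 0\le L<2\rho,\quad A_j>0,
\]
with $d_{2\pi}(\alpha_i,\alpha_j)>\pi/\rho$ whenever $i\ne j$.
\end{theorem}

Our range $\rho>1/2$ contains that of \cite{K3}. For $\rho\le1/2$ one can take $\Delta^*=0$ \cite[Theorem 1.3]{K1}.

The Levin--Pfluger theory turns Theorem \ref{T1} into a statement about minimizing $\max(h+k)$ over trigonometrically convex functions $k$. This reduction, recalled in Section \ref{recall}, is the starting point both here and in \cite{K3}, which contains the only earlier proof known to us. There a piecewise trigonometric minorant of $k$ is assembled from the components of $\{k<0\}$, its corners are merged one pair at a time, and a limit is taken in the parameters.

In Section \ref{discrete} we instead choose a minimizer $k$ whose measure has the least total mass. One comparison with two tangents then gives discreteness, the separation and the bound on $L$ together. The comparison is a version of the merging step \cite[Lemma 3.4]{K3}. The point is that it applies to an arbitrary $k$, so that neither the preliminary minorant nor the iteration is needed.

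In Section \ref{geometry} we reprove the second result of \cite{K3}. The geometric terms are defined in Section \ref{nests}.

\begin{theorem}[{\cite[Theorem 4.13, Corollary 4.14]{K3}}]\label{T2}
The locally convex curve of a regular measure $\Delta$ has a nest of largest circumradius $R^*_{\rm loc}$, and
\[
\sigma_U(\Delta)=R^*_{\rm loc}.
\]
A set $\Lambda\in AD(\Delta,\rho)$ is a uniqueness set for $\cE_{\rho,\sigma}$ exactly when $\sigma<R^*_{\rm loc}$. In particular, the infimum defining $\sigma_U(\Delta)$ is attained.
\end{theorem}

For this theorem we keep Kononova's plan and simplify two steps. The lower bound follows from a single tangent. For the upper bound, the perturbation is built independently on each interval between consecutive corners of $k$. This removes the analysis of clusters in \cite[Lemma 4.10]{K3} and the appeal to \cite[Theorem 1.5]{K1}. No result of \cite{K3} is used in our proofs.

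\section{Preliminaries}

\subsection{Trigonometrically convex functions}

A continuous function $f$ on $\R$ is {\sf trigonometrically convex} if the distribution
\[
\mu_f:=f''+f
\]
is a non-negative measure. Put $P=2\pi\rho>\pi$, and let $\cC$ be the cone of $P$-periodic trigonometrically convex functions. It is closed under uniform limits.

We work throughout in the stretched variable $t=\rho\theta$. Thus $h\in\cC$ means that $\theta\mapsto h(\rho\theta)$ is $2\pi$-periodic and $\rho$-trigonometrically convex in the usual sense. To $h\in\cC$ corresponds the measure
\begin{equation}\label{measure}
\Delta_h(E)=\frac1{2\pi}\,\mu_h(\rho E),\qquad E\subset[0,2\pi),
\end{equation}
of total mass $\frac1{2\pi}\int_0^Ph$. The measures obtained in this way are exactly the regular ones \cite[Chapters I and II]{Levin}.

By a {\sf sinusoid} we mean a function $x\cos t+y\sin t$. We use the following elementary facts.

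\begin{enumerate}[label={\bf\Alph*.}]
\item A trigonometrically convex $f$ is locally Lipschitz and has one-sided derivatives, with $f'_+(s)-f'_-(s)=\mu_f(\{s\})\ge0$. Hence both derivatives vanish at a local maximum. On an open interval where $\mu_f=0$, the function $f$ is a sinusoid.
\item Let a continuous $f$ be glued from a locally finite family of pieces of trigonometrically convex functions. Then $\mu_f$ consists of the measures of the pieces and of the masses $f'_+(s)-f'_-(s)$ at the junctions $s$. So $f$ is trigonometrically convex if these {\sf jumps} are non-negative.
\end{enumerate}

\subsection{Tangents}

A {\sf tangent} to a trigonometrically convex function $f$ at $s$ is a sinusoid
\[
\ell(t)=f(s)\cos(t-s)+p\sin(t-s),\qquad f'_-(s)\le p\le f'_+(s).
\]
We call $p$ its slope. The next lemma is classical.

\begin{lemma}\label{tangent}
If $\ell$ is a tangent to $f$ at $s$, then $\ell\le f$ on $[s-\pi,s+\pi]$.
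\end{lemma}

\begin{proof}
For $s\le t\le s+\pi$, variation of constants gives
\[
f(t)-\ell(t)=(f'_+(s)-p)\sin(t-s)+\int_{(s,t)}\sin(t-u)\,d\mu_f(u)\ge0.
\]
The other half follows by reflection.
\end{proof}

A tangent attains its amplitude on $[s-\pi,s+\pi]$. Therefore
\begin{equation}\label{amplitude}
\sqrt{k(s)^2+k'_\pm(s)^2}\le\max k,\qquad k\in\cC,\quad s\in\R.
\end{equation}

\subsection{Results from the Levin--Pfluger theory}\label{recall}

Entire functions enter only through the following statement, taken from \cite[Theorems 1.1 and 1.3, and Section 2]{K1}.

\begin{theorem}\label{LP}
Let $h\in\cC$. Then $AD(\Delta_h,\rho)$ is non-empty, and
\begin{enumerate}
\item $\sigma_Z(\Delta_h)\le\max h$;
\item a set $\Lambda\in AD(\Delta_h,\rho)$ fails to be a uniqueness set for $\cE_{\rho,\sigma}$ if and only if $h+k\le\sigma$ for some $k\in\cC$.
\end{enumerate}
In particular,
\begin{equation}\label{inf}
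\sigma_U(\Delta_h)=\inf_{k\in\cC}\max(h+k).
\end{equation}
\end{theorem}

\begin{rem}
For integer $\rho$, the sums $s(R)$ are assumed convergent in \cite{K1}, while we follow \cite{K3} in assuming them bounded. This matters only for (2). For completeness, here are the standard arguments showing that (2) remains true.

For the ``if'' part, it suffices to enlarge $\Lambda$ to a set with the same density and convergent sums. This is possible by a theorem of Luntz. Indeed, since $\Delta_h$ is regular, $s(xR)-s(R)\to0$ uniformly in $x\in[1,2]$. Put $e_n=s(2^{n+1})-s(2^n)$, and add $\lfloor2^{n\rho}|e_n|\rfloor=o(2^{n\rho})$ copies of a point $w_n$ with $|w_n|=2^n$ and $w_n^{-\rho}$ directed opposite to $e_n$. The $n$th dyadic block of the new sum has modulus at most $2^{-n\rho}$, and the partial blocks still tend to zero.

For the ``only if'' part, let $f\in\cE_{\rho,\sigma}\setminus\{0\}$ vanish on $\Lambda$. Dividing by a power of $z$, we may assume $f(0)\ne0$. The subharmonic functions $n^{-\rho}\log|f(nz)|$ are locally uniformly bounded above and tend to $0$ at the origin. So a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u\le\sigma|z|^\rho$ \cite[Theorem 4.1.9]{Hor}. The Riesz measure of $u$ is at least $d(r^\rho)\,d\Delta_h(\theta)$, which is the Riesz measure of $H(re^{i\theta})=r^\rho h(\rho\theta)$. Hence $v=u-H$ is subharmonic. The upper regularization of $\sup_{x>0}x^{-\rho}v(xz)$ is subharmonic, homogeneous of degree $\rho$, and at most $\sigma|z|^\rho-H$. It therefore equals $r^\rho k(\rho\theta)$ with $k\in\cC$ and $h+k\le\sigma$.
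\end{rem}

\section{Existence of a discrete type-minimizing measure}\label{discrete}

From now on we fix a regular measure $\Delta$ and a function $h\in\cC$ with $\Delta_h=\Delta$. We write
\[
\sigma_0:=\inf_{k\in\cC}\max(h+k)=\sigma_U(\Delta).
\]

\subsection{A minimizer of least mass}

\begin{proposition}\label{main}
There exists $k\in\cC$ such that $\max(h+k)=\sigma_0$ and $\mu_k$ is a sum of point masses, any two of which are more than $\pi$ apart.
\end{proposition}

\begin{proof}
For $\eps>0$, the set $\{k\in\cC:h+k\le\sigma_0+\eps\}$ is non-empty and closed in the uniform norm. By \eqref{amplitude} and the Arzel\`a--Ascoli theorem it is compact. The intersection of these nested sets,
\[
X=\{k\in\cC:h+k\le\sigma_0\},
\]
is therefore non-empty and compact. Choose $k\in X$ with the least value of $\int_0^Pk$.

Take any $a\in\R$ and put $b=a+\pi$. Let $\ell$ be the tangent to $k$ at $a$ with slope $k'_-(a)$, and let $m$ be the tangent at $b$ with slope $k'_+(b)$. By Lemma \ref{tangent}, both lie below $k$ on $[a,b]$. In particular $m(a)\le k(a)=\ell(a)$, so we can write
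\[
m(t)-\ell(t)=A\sin(t-c)\qquad\text{with } A\ge0,\ c\in[a,b].
\]
Since $P>\pi$, we may define a continuous $P$-periodic function by
\[
\kappa=
\begin{cases}
\ell&\text{on }[a,c],\\
m&\text{on }[c,b],\\
k&\text{on }[b,a+P].
\end{cases}
\]
By the choice of the slopes, the only possible jump of $\kappa'$ on the closed interval $[a,b]$ is at $c$, and it equals $m'(c)-\ell'(c)=A\ge0$. This holds also when $c=a$ or $c=b$. By Property B, $\kappa\in\cC$.

Now $\kappa\le k$, so $\kappa\in X$, and the minimality of the integral forces $\kappa=k$. Hence the restriction of $\mu_k$ to $[a,a+\pi]$ is $A\delta_c$. As $a$ was arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $k$ from Proposition \ref{main} and put $\Delta^*=\Delta_k$. By \eqref{measure} and the periodicity of $\mu_k$, this is a sum of point masses at mutual distances greater than $\pi/\rho$ on the circle. If there are $L\ge1$ of them, the $L$ gaps between them exceed $\pi/\rho$ and add up to $2\pi$, so $L<2\rho$. Finally,
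\[
\sigma_U(\Delta)\le\sigma_U(\Delta+\Delta^*)\le\sigma_Z(\Delta+\Delta^*)\le\max(h+k)=\sigma_U(\Delta).
\]
The first inequality follows from \eqref{inf}, because $k+\cC\subset\cC$. The second holds by definition, and the third is Theorem \ref{LP}(1). \qed

\section{Critical uniqueness type: the geometric formula}\label{geometry}

Throughout this section, $k$ is the function from Proposition \ref{main}.

\subsection{Locally convex curves and nests}\label{nests}

For $z=x+iy$ put $\ell_z(t)=x\cos t+y\sin t$, so that $\max\ell_z=|z|$. The {\sf locally convex curve} of $\Delta$ is the union of the segments
\[
K_s=\{(h(s)+ip)e^{is}:h'_-(s)\le p\le h'_+(s)\},\qquad s\in\R.
\]
In other words, $z\in K_s$ means that $\ell_z$ is a tangent to $h$ at $s$. Following \cite{K3}, we call the arc $N_\alpha=\bigcup_{\alpha-2\pi<s<\alpha}K_s$ a {\sf nest} if
\begin{equation}\label{nest}
h(\alpha)=h(\alpha-2\pi),\qquad h'_-(\alpha)\le h'_+(\alpha-2\pi).
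\end{equation}
We allow all real $\alpha$, since a shift of $\alpha$ by $P$ only rotates the arc. The {\sf circumradius} of $N_\alpha$ is
\[
R(N_\alpha)=\inf_{w\in\mathbb C}\ \sup_{z\in N_\alpha}|z+w|.
\]
We compare it with the quantity
\[
r(\alpha):=\inf_{w\in\mathbb C}\ \max_{[\alpha-2\pi,\alpha]}(h+\ell_w),\qquad\alpha\in\R.
\]

\begin{lemma}[{cf.\ \cite[Proposition 4.2]{K3}}]\label{radius}
If $N_\alpha$ is a nest, then $R(N_\alpha)=r(\alpha)$.
\end{lemma}

\begin{proof}
Let $g$ be the $2\pi$-periodic extension of $h$ from $[\alpha-2\pi,\alpha]$. By \eqref{nest} and Property B, it is trigonometrically convex. If $s\in(\alpha-2\pi,\alpha)$ and $z\in K_s$, then $\ell_z$ is a tangent to $g$ at $s$. By Lemma \ref{tangent} and periodicity, $\ell_z\le g$ everywhere. So for every $w$,
\[
g(s)+\ell_w(s)=\ell_{z+w}(s)\le|z+w|=\max(\ell_z+\ell_w)\le\max(g+\ell_w).
\]
Taking the supremum over $s$ and $z$ gives $\sup_{z\in N_\alpha}|z+w|=\max(g+\ell_w)$. Now take the infimum over $w$.
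\end{proof}

\subsection{Lower bound for the critical type}

For any $\alpha$, a tangent $\ell$ to $k$ at $\alpha-\pi$ satisfies $h+\ell\le h+k\le\sigma_0$ on $[\alpha-2\pi,\alpha]$. Hence
\begin{equation}\label{lower}
r(\alpha)\le\sigma_0,\qquad\alpha\in\R.
\end{equation}

\subsection{Upper bound for the critical type}

We need a nest for which \eqref{lower} is an equality. Let $S$ be the set of atoms of $\mu_k$, and call the components of $\R\setminus S$ {\sf cells}. If $S$ is empty, the only cell is $\R$. Each cell is longer than $\pi$, and $k$ is a sinusoid on it. Put
\[
M=\{t\in\R:h(t)+k(t)=\sigma_0\}.
\]
By Property A, $\mu_h+\mu_k$ has no atom in $M$. So the closed $P$-periodic sets $M$ and $S$ are disjoint, and $\dist(M,S)>0$.

\begin{lemma}\label{triple}
Some cell contains points $a\le b\le c$ of $M$ with
\begin{equation}\label{balanced}
b-a\le\pi,\qquad c-b\le\pi,\qquad c-a\ge\pi.
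\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then for each cell $I$, the relation $|s-t|\le\pi$ is transitive on the closed set $M\cap I$, and no two points of this set are exactly $\pi$ apart. The convex hulls of the equivalence classes are thus compact intervals of length less than $\pi$, at mutual distances greater than $\pi$. Modulo $P$, there are finitely many such intervals in all the cells together.

Choose a positive $\delta<\min\{\pi/2,\dist(M,S)\}$ so small that, for every cell $I$, the open $\delta$-neighborhoods of its intervals still have lengths less than $\pi$ and mutual distances greater than $\pi$. Let $U_I$ be the union of these neighborhoods, and put
\[
d_I(t)=\dist(t,U_I)-\dist(t,\R\setminus U_I),\qquad
\varphi_I=\sin\bigl(\min\{d_I,\pi\}\bigr),
\]
with $\varphi_I=0$ if $U_I$ is empty. (This is the auxiliary function of \cite[Lemma 3.3]{K3}, with all amplitudes equal to $1$.)

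The function $\varphi_I$ is continuous, piecewise sinusoidal, and negative on $U_I\supset M\cap I$. Its derivative can jump only at three kinds of points:
\begin{itemize}
\item midpoints of components of $U_I$, where $-\pi/2<d_I<0$ and the jump is $2\cos d_I>0$;
\item midpoints of gaps at which $d_I<\pi$, where $d_I>\pi/2$ and the jump is $-2\cos d_I>0$;
\item points where $d_I=\pi$, which are local minima of $\varphi_I$.
\end{itemize}
Thus all its jumps are non-negative.

To join these functions, at each finite endpoint $s$ of $I$ add to $\varphi_I$ the term
\[
\frac{1-\varphi_I(s)}{\sin\delta}\,\sin(\delta-|t-s|),\qquad t\in\overline I,\quad|t-s|\le\delta.
\]
This makes the value at $s$ equal to $1$, changes nothing on $M$, and creates only a non-negative jump inside $I$. The corrected functions, each taken on its own cell, form a continuous, $P$-periodic, piecewise sinusoidal function $\varphi$. It is negative on $M$, and all negative jumps of $\varphi'$ lie in $S$.

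The set $S$ is finite modulo $P$, and $k'$ has a positive jump at each of its points. Hence $k+\eps\varphi\in\cC$ for small $\eps>0$. Where $\varphi<0$, we have $h+k+\eps\varphi<\sigma_0$. The closed periodic set $\{\varphi\ge0\}$ misses $M$, so for small $\eps$ the same inequality holds there too. This contradicts the definition of $\sigma_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Take a cell $I$ and points $a,b,c$ as in Lemma \ref{triple}. Let $\ell$ be the sinusoid equal to $k$ on $I$, and put $f=h+\ell$. Since $\ell$ is a tangent to $k$ at every point of the open interval $I$, Lemma \ref{tangent} gives $\ell\le k$ on a neighborhood of $[a-\pi,c+\pi]$. As $c-a\ge\pi$, we obtain
\begin{equation}\label{contact}
\begin{gathered}
f\le\sigma_0\ \text{ on a neighborhood of }[c-2\pi,a+2\pi],\\
f(a)=f(b)=f(c)=\sigma_0.
\end{gathered}
\end{equation}

We locate a nest by the intermediate value argument of \cite[Lemmas 4.3 and 4.12]{K3}. Put
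\[
D(t)=h(t-2\pi)-h(t)=f(t-2\pi)-f(t).
\]
We have $c\le a+2\pi$ by \eqref{balanced}, and $D(c)\le0\le D(a+2\pi)$ by \eqref{contact}. Let $\alpha$ be the first zero of $D$ in $[c,a+2\pi]$. If $\alpha>c$, then $D<0$ on $[c,\alpha)$, so $D'_-(\alpha)\ge0$ and
\[
h'_-(\alpha)\le h'_-(\alpha-2\pi)\le h'_+(\alpha-2\pi).
\]
If $\alpha=c$, then both $\alpha$ and $\alpha-2\pi$ are local maxima of $f$, and Property A gives $h'(\alpha)=-\ell'(\alpha)=h'(\alpha-2\pi)$. In either case $N_\alpha$ is a nest, and $a,b,c\in[\alpha-2\pi,\alpha]$.

No sinusoid is negative at all three points $a,b,c$. Indeed, a non-zero sinusoid is negative on open intervals of length $\pi$ separated by gaps of length $\pi$. The first two inequalities in \eqref{balanced} would put $a,b,c$ in one such interval, and the third forbids this. So for every $w$ we have $\ell_w\ge\ell$ at one of the three points, and at that point $h+\ell_w\ge f=\sigma_0$. Therefore $r(\alpha)\ge\sigma_0$.

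By \eqref{lower} and Lemma \ref{radius}, the nest $N_\alpha$ has circumradius $\sigma_0$, and no nest has a larger one. Thus $R^*_{\rm loc}=\sigma_0=\sigma_U(\Delta)$. The infimum in \eqref{inf} is attained by Proposition \ref{main}. Hence, by Theorem \ref{LP}(2), a set $\Lambda\in AD(\Delta,\rho)$ fails to be a uniqueness set for $\cE_{\rho,\sigma}$ exactly when $\sigma\ge\sigma_0$. \qed

\begin{rem}
We have also shown that $\sigma_0=\max_{\alpha\in\R}r(\alpha)$, so the critical type can be computed without finding the nests. In the original variable, with $h_\Delta(\theta)=h(\rho\theta)$,
\[
\sigma_U(\Delta)=\max_{\psi\in\R}\ \inf_{A,B\in\R}\ \max_{|\theta-\psi|\le\pi/\rho}\bigl(h_\Delta(\theta)+A\cos\rho\theta+B\sin\rho\theta\bigr).
\]
\end{rem}

\end{document}
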